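\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\setlist[enumerate]{label={$(\mathrm{\roman*})$}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\res}{{\downarrow}}
\newcommand{\ind}{{\uparrow}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\title{Relative stable equivalences of Morita type for principal blocks:
arbitrary $p$-subgroups and group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract.
Let $G$ and $G'$ be finite groups with a common Sylow $p$-subgroup $P$ and the same fusion system. For every subgroup $Z$ of $P$, we characterize when the Scott module $S(G\times G',\Delta P)$ induces a relative $Z$-stable equivalence of Morita type between the principal blocks. Kunugi and Suzuki treated central $Z$. Our criterion involves only Scott modules of local subgroups, so Brauer indecomposability need not be verified. It rests on an extension theorem: for compatible normal subgroups $H$ and $H'$, the Scott module gives a Morita equivalence for $G,G'$ exactly when it does so for $HP,H'P$ and for $G/H,G'/H'$. As an application, Puig's finiteness conjecture for principal blocks is reduced to almost simple groups that are $p$-groups modulo the socle. We also show that $S(G\times G',\Delta P)$ need not be Brauer indecomposable.

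\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G$ and $G'$ be finite groups with a common Sylow $p$-subgroup $P$ and the same fusion system on $P$. The natural candidate for a Morita equivalence between the principal blocks $B_0(G)$ and $B_0(G')$ is the Scott module $M=S(G\times G',\Delta P)$. It is usually tested in two steps. Brou\'e's gluing theorem \cite[Theorem 6.3]{Br94} produces a stable equivalence of Morita type from Morita equivalences for centralizers. A theorem of Linckelmann \cite{Li96} then decides whether this is a Morita equivalence.

Kunugi and Suzuki \cite{KS} adapted both steps to groups with a common central $p$-subgroup $Z$, using the relative stable equivalences of Wang and Zhang \cite{WZ}. By \cite[Theorem 1.1]{KS}, $M$ induces a relative $Z$-stable equivalence of Morita type if and only if the Brauer construction $M(\Delta Q)$ induces a Morita equivalence whenever $Z<Q\leq P$. Subsequently Koshitani, Lassueur and Sambale \cite[Appendix A]{KLS} repaired the proof of \cite[Proposition 3.3 (b)]{KL2}. This says that, for central $Z$, the module $M$ induces a Morita equivalence if and only if the Scott module for $G/Z$ and $G'/Z$ does. See \cite{KK} for an earlier result on central extensions.

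Two restrictions remain. The first is that $Z$ has to be central. The second is that the gluing condition refers to $M(\Delta Q)$, which is defined in terms of the whole groups. In practice it is identified by proving that $M$ is Brauer indecomposable \cite{KKM,IK}, or relatively so \cite{KS}, and this requires a separate argument in each application.

We remove both restrictions. We write
\[
G\sim G'
\]
if $G$ and $G'$ have the same fusion system on a given common Sylow $p$-subgroup $P$ and $S(G\times G',\Delta P)$ induces a Morita equivalence between $B_0(G)$ and $B_0(G')$. For subgroups and quotients, the common Sylow subgroup is always the one obtained from $P$.

\begin{theorem}\label{thm-gluing}
Let $G$ and $G'$ be finite groups with the same fusion system $\F$ on a common Sylow $p$-subgroup $P$, and let $M=S(G\times G',\Delta P)$. Let $Z$ be any subgroup of $P$, and let $\cQ$ be the set of subgroups of $P$ that are not $\F$-conjugate to a subgroup of $Z$. The following are equivalent:
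\begin{enumerate}
\item $(M,M^*)$ induces a relative $Z$-stable equivalence of Morita type between $B_0(G)$ and $B_0(G')$.
\item $M(\Delta Q)$ induces a Morita equivalence between $B_0(C_G(Q))$ and $B_0(C_{G'}(Q))$ for all $Q\in\cQ$.
\item $N_G(Q)/Q\sim N_{G'}(Q)/Q$ for all fully normalized $Q\in\cQ$.
\item $N_P(Q)C_G(Q)\sim N_P(Q)C_{G'}(Q)$ for all fully normalized $Q\in\cQ$.
\end{enumerate}
In $(\mathrm{iii})$ and $(\mathrm{iv})$ it suffices to consider those $Q$ that have no proper $N_P(Q)$-invariant subgroup belonging to $\cQ$.
\end{theorem}

The equivalence of (i) and (ii) follows by the method of \cite{KS}. The substance of the theorem lies in (iii) and (iv), in which $M$ does not appear. If $Z$ is normal, the relative problem becomes an ordinary one for the quotient groups:

\begin{theorem}\label{thm-normal}
In Theorem \ref{thm-gluing}, suppose that $Z$ is normal in $G$ and in $G'$, and denote quotients by $Z$ with a bar. The following are equivalent:
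\begin{enumerate}
\item $(M,M^*)$ induces a relative $Z$-stable equivalence of Morita type between $B_0(G)$ and $B_0(G')$.
\item $M(\Delta Q)$ induces a Morita equivalence between $B_0(C_G(Q))$ and $B_0(C_{G'}(Q))$ whenever $Z<Q\leq P$.
\item $S(\bar G\times\bar G',\Delta\bar P)$ and its dual induce a stable equivalence of Morita type between $B_0(\bar G)$ and $B_0(\bar G')$.
\item $C_{\bar G}(\bar Q)\sim C_{\bar G'}(\bar Q)$ for all fully normalized subgroups $\bar Q\leq\bar P$ of order $p$.
\end{enumerate}
Under these conditions, $G\sim G'$ if and only if $V\otimes_{kG}M$ is simple for every simple $B_0(\bar G)$-module $V$.
\end{theorem}

For noncentral $Z$, the block $B_0(G)$ may dominate nonprincipal blocks of $\bar G$. No condition on these blocks is needed. Both theorems are derived from the following result on arbitrary normal subgroups.

\begin{theorem}\label{thm-extension}
Let $G$ and $G'$ be finite groups with a common Sylow $p$-subgroup $P$ and $\F_P(G)=\F_P(G')$. Let $H\unlhd G$ and $H'\unlhd G'$ satisfy $H\cap P=H'\cap P$ and $\F_P(HP)=\F_P(H'P)$. Then
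\[
G\sim G'\quad\Longleftrightarrow\quad HP\sim H'P\ \text{ and }\ G/H\sim G'/H'.
\]
In particular, if $Z\leq P$ is normal in $G$ and in $G'$, then $G\sim G'$ if and only if $G/Z\sim G'/Z$.
\end{theorem}

The closest earlier results are the central case quoted above and the consequence \cite[Theorem 4.1 (b)]{KLS} of the Alperin--Dade theorem. In the latter, $H$ and $H'$ have $p'$-index, $G=HC_G(P)$ and $G'=H'C_{G'}(P)$. Our proof uses neither result. It does use Marcus's technique of inducing bimodules from fiber products \cite{Ma}, and the Ishioka--Kunugi criterion \cite{IK} in its relative form \cite{KS}. For other local criteria for Brauer indecomposability, see \cite{Is,Wu}.

Puig's conjecture \cite[6.2]{Br94} asserts that only finitely many interior $P$-algebras, up to isomorphism, are source algebras of blocks with defect group $P$. It strengthens Donovan's conjecture on Morita equivalence classes, a proof of which has been announced in \cite{OA}. Theorem \ref{thm-extension} yields a reduction with no assumption on the structure of $P$:

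\begin{theorem}\label{thm-puig}
Let $n\geq1$. Suppose that Puig's conjecture holds for the principal blocks of the almost simple groups $E$ such that $E/\mathrm{soc}(E)$ is a $p$-group and $|E|_p\leq p^n$. Then it holds for the principal blocks of all finite groups $G$ with $|G|_p\leq p^n$.
\end{theorem}

None of these four theorems depends on the classification of finite simple groups.

One might hope to remove the second restriction by showing that $M$ is always Brauer indecomposable. No exception seems to have been known (compare the introduction of \cite{Wu}). We give one with $p=2$ and $P\cong D_8\times D_8$.

Section 2 fixes notation and states the results that we quote. Section 3 compares $M$ with the Scott modules of subgroups and quotients. Theorem \ref{thm-extension} is proved in Section 4, Theorems \ref{thm-gluing} and \ref{thm-normal} in Section 5, and Theorem \ref{thm-puig} in Section 6. The example is given in Section 7.

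\section{Notation and preliminaries}

Groups are finite, and modules are finite-dimensional right modules unless we say otherwise. A $kG$-$kG'$-bimodule is a $k[G\times G']$-module via $m(g,g')=g^{-1}mg'$. We write $U\mid V$ if $U$ is isomorphic to a direct summand of $V$, and we use the Krull--Schmidt theorem freely. For a normal subgroup $J$, we write $U_J$ for the largest quotient of $U$ on which $J$ acts trivially. The set of maps $Q\to P$ induced by conjugation by elements of $H$ is denoted by $\Hom_H(Q,P)$. A $B_0(G)$-$B_0(G')$-bimodule is called \emph{invertible} if it induces a Morita equivalence between these blocks. It is then indecomposable, and its inverse is its $k$-dual.

We refer to \cite{Br85} and \cite[\S27]{Th} for $p$-permutation modules. If $U$ is a $p$-permutation $k\Gamma$-module and $Q$ is a $p$-subgroup of $\Gamma$, then the Brauer construction satisfies $U(Q)\mid U\res_{N_\Gamma(Q)}$. If $U$ is also indecomposable, then $U(Q)\neq0$ exactly when $Q$ lies in a vertex of $U$.

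For a $p$-subgroup $D$ of $\Gamma$, the Scott module $S(\Gamma,D)$ is the unique indecomposable summand of $k_D\ind^\Gamma$ that has $k$ as a quotient. It has vertex $D$ and lies in the principal block. If $D\leq K\leq\Gamma$, then $S(\Gamma,D)\mid S(K,D)\ind^\Gamma$. For restriction we use the following form of a known fact (compare \cite[Lemma 5.5]{KS}).

\begin{lemma}\label{lem-scott}
Let $Q\leq D$ be $p$-subgroups of $\Gamma$, and let $K\leq N_\Gamma(Q)$. If $|K\cap D^t|\leq|K\cap D|$ for all $t\in\Gamma$, then
$S(K,K\cap D)\mid S(\Gamma,D)(Q)\res_K$.
\end{lemma}
\begin{proof}
Let $U=S(\Gamma,D)$. The augmentation of $k_D\ind^\Gamma$ factors through $U$ and is nonzero on a $D$-fixed vector. So there is a homomorphism $U\to k$ that is nonzero on $U^D$. It induces a homomorphism $U(Q)\to k$ that is nonzero on $U_1^{K\cap D}$ for some indecomposable summand $U_1$ of $U(Q)\res_K$. This homomorphism kills relative traces from proper subgroups of $K\cap D$, so $U_1(K\cap D)\neq0$. Since $U_1\mid k_D\ind^\Gamma\res_K$, the vertices of $U_1$ have order at most $|K\cap D|$. Thus $U_1$ has vertex $K\cap D$, trivial source, and a trivial quotient.
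\end{proof}

We apply this with $\Gamma\leq G\times G'$ and $D$ diagonal. Every conjugate of $D$ then projects injectively to $G$. So the hypothesis holds whenever $K\cap D$ projects onto a Sylow $p$-subgroup of the image of $K$ in $G$, and this is the case in each application below.

We call $(G,G')$ a \emph{matched pair} over $P$ if $P$ is a common Sylow $p$-subgroup and $\F_P(G)=\F_P(G')=:\F$. A subgroup $Q\leq P$ is fully normalized if and only if $N_P(Q)$ is a Sylow $p$-subgroup of $N_G(Q)$. In that case $(N_G(Q),N_{G'}(Q))$ is matched over $N_P(Q)$. For any $Q\leq P$, Sylow's theorem gives $\varphi\in\Hom_\F(N_P(Q),P)$ such that $\varphi(Q)$ is fully normalized. If $Z\leq P$ is normal in both groups, then $(G/Z,G'/Z)$ is matched over $P/Z$.

For a matched pair we write $M=M_G=S(G\times G',\Delta P)$. For other matched pairs $(H,H')$, $(N,N')$ we write $M_H$, $M_N$ in the same way. We have $G\sim G$, because $S(G\times G,\Delta P)\cong B_0(G)$. If $O\unlhd G$ and $O'\unlhd G'$ are $p'$-groups, then passing to $G/O$ and $G'/O'$ does not change the fusion systems, the principal blocks or the Scott module. Hence
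\begin{equation}\label{eq-pprime}
G\sim G'\quad\Longleftrightarrow\quad G/O\sim G'/O'.
\end{equation}

\begin{lemma}\label{lem-tensor}
Let $(G,G')$ be matched over $P$. There are $\Delta P$-projective $p$-permutation bimodules $X=X_G$ and $X'$ such that
\[
M\otimes_{kG'}M^*\cong B_0(G)\oplus X,\qquad M^*\otimes_{kG}M\cong B_0(G')\oplus X'.
\]
For $Q\leq P$, the $B_0(C_G(Q))$-$B_0(C_{G'}(Q))$-bimodule $M(\Delta Q)$ is invertible if and only if $X(\Delta Q)=0$, and if and only if $X'(\Delta Q)=0$. In particular, $G\sim G'$ if and only if $X=0$, and then every $M(\Delta Q)$ is invertible.
\end{lemma}
\begin{proof}
The first assertion is \cite[Lemma 4.2]{KS}. Put $U=M(\Delta Q)$, $C=C_G(Q)$ and $C'=C_{G'}(Q)$. By the proof of \cite[Theorem 4.1]{Ri}, as used in \cite[Section 4]{KS},
\[
U\otimes_{kC'}U^*\cong B_0(C)\oplus X(\Delta Q),\qquad
U^*\otimes_{kC}U\cong B_0(C')\oplus X'(\Delta Q).
\]
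Suppose that $X(\Delta Q)=0$. Computing $U\otimes_{kC'}U^*\otimes_{kC}U$ in two ways gives $U\otimes_{kC'}X'(\Delta Q)=0$. Tensoring with $U^*$ then gives $X'(\Delta Q)=0$. The converse is symmetric, and the lemma follows.
\end{proof}

For $Z\leq P$, the pair $(M,M^*)$ induces a \emph{relative $Z$-stable equivalence of Morita type} if $X$ and $X'$ are $Z\times Z$-projective (see \cite{WZ} and \cite[Section 3]{KS}). For $Z=1$ this is a stable equivalence of Morita type.

We quote three theorems.

\begin{theorem}[{\cite[Theorem 2.1]{Li96}}]\label{thm-linck}
Let $A$ and $A'$ be blocks of positive defect. Let $U$ be an $A$-$A'$-bimodule that induces, with its dual, a stable equivalence of Morita type.
\begin{enumerate}
\item $U$ is the direct sum of an indecomposable bimodule and a projective bimodule.
\item If $U$ is indecomposable, then $V\otimes_AU$ is indecomposable for every simple $A$-module $V$.
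\item If $V\otimes_AU$ is simple for every simple $A$-module $V$, then $U$ induces a Morita equivalence.
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{KS}, extending \cite[Theorem 1.3]{IK}}]\label{thm-ik}
Let $R\leq D$ be $p$-subgroups of $\Gamma$, with $\F_D(\Gamma)$ saturated. Suppose that $S(N_\Gamma(Q),N_D(Q))\res_{QC_\Gamma(Q)}$ is indecomposable for all fully normalized $Q\leq D$ that contain a $\Gamma$-conjugate of $R$. Then $S(\Gamma,D)(Q)\cong S(N_\Gamma(Q),N_D(Q))$ for all such $Q$.
\end{theorem}

\begin{theorem}[{uniqueness of models, \cite[Theorem III.5.10]{AKO}}]\label{thm-model}
Let $(G,G')$ be matched over $P$. Suppose that $Z\leq P$ is normal in both groups and contains $C_G(Z)$ and $C_{G'}(Z)$. Then there is an isomorphism $G\to G'$ that is the identity on $P$.
\end{theorem}

Let $(G,G')$ be matched over $P$. We call $H\unlhd G$ and $H'\unlhd G'$ \emph{compatible} if $H\cap P=H'\cap P$ and $\F_P(HP)=\F_P(H'P)$.

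\begin{lemma}\label{lem-compatible}
Let $H\unlhd G$ and $H'\unlhd G'$ satisfy $H\cap P=H'\cap P=:T$. They are compatible if and only if $\Hom_H(Q,P)=\Hom_{H'}(Q,P)$ for all $Q\leq P$. In that case $(HP_1,H'P_1)$ is matched over $P_1$ whenever $T\leq P_1\leq P$.
\end{lemma}
\begin{proof}
Every morphism in $\F_{P_1}(HP_1)$ is a conjugation by an element of $H$ followed by a conjugation by an element of $P_1$. So the stated equalities imply both compatibility and the last assertion.

Conversely, assume compatibility, and identify $HP/H=P/T=H'P/H'$. By symmetry it suffices to show the following: if $g\in HP$ and $Q^g\leq P$, then some $g'\in H'P$ induces the same map on $Q$ and has the same image in $P/T$. By Alperin's fusion theorem \cite[Chapter 7, Theorem 2.6]{Go}, we may assume that $g\in N_{HP}(Q)$ and that $N_P(Q)$ is a Sylow $p$-subgroup of $N_{HP}(Q)$. This group is generated by $N_P(Q)$ and its $p'$-elements, so we need only treat such elements. For $g\in N_P(Q)$, take $g'=g$. For a $p'$-element $g$, choose an element of $N_{H'P}(Q)$ inducing the same automorphism of $Q$, and let $g'$ be its $p'$-part. Then $g$ and $g'$ both have trivial image in $P/T$.
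\end{proof}

\section{Scott modules of subgroups and quotients}

In this section $(G,G')$ is matched over $P$, and $M$ and $X$ are as in Lemma \ref{lem-tensor}. We begin with the computation that underlies \cite[Theorem 3.4]{Ma}.

\begin{lemma}\label{lem-graded}
Let $H\unlhd G$ and $H'\unlhd G'$. Let $K\leq G\times G'$ project onto both factors and satisfy $K\cap(G\times H')=K\cap(H\times G')=H\times H'$. For a $kK$-module $U$, put $\hat U=U\ind^{G\times G'}$. Then, as $kG$-$kH$-bimodules,
\[
\hat U\otimes_{kG'}\hat U^*\cong kG\otimes_{kH}U\otimes_{kH'}U^*.
\]
\end{lemma}
\begin{proof}
We have $G\times G'=K(G\times H')=K(H\times G')$. By the Mackey formula, $\hat U\cong kG\otimes_{kH}U$ as $kG$-$kH'$-bimodules, and $\hat U^*\cong kG'\otimes_{kH'}U^*$ as $kG'$-$kH$-bimodules.
\end{proof}

\begin{proposition}\label{prop-local}
\begin{enumerate}
\item If $Q\leq P$ is fully normalized and $M(\Delta Q)$ is invertible, then $N_G(Q)\sim N_{G'}(Q)$. In particular, $G\sim G'$ implies $N_G(Q)\sim N_{G'}(Q)$ for all fully normalized $Q$.
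\item Let $\cQ$ be a set of subgroups of $P$ closed under $\F$-conjugacy and under taking overgroups. If $N_G(Q)\sim N_{G'}(Q)$ for all fully normalized $Q\in\cQ$, then $M(\Delta Q)$ is invertible for all $Q\in\cQ$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $Q$ be fully normalized. Put $N=N_G(Q)$ and $C=C_G(Q)$, and define $N'$ and $C'$ similarly. Let $K=N_{G\times G'}(\Delta Q)$ and $S_Q=S(K,\Delta N_P(Q))$. By Lemma \ref{lem-scott},
\[
S_Q\mid M(\Delta Q)\quad\text{and}\quad S_Q\mid M_N(\Delta Q).
\]

(i) Let $\hat U=M(\Delta Q)\ind_K^{N\times N'}$. Then $M_N\mid S_Q\ind^{N\times N'}\mid\hat U$. Since $\Aut_G(Q)=\Aut_{G'}(Q)$, Lemma \ref{lem-graded} applies to $C\unlhd N$, $C'\unlhd N'$ and $K$. As left $kN$-modules we obtain
\[
B_0(N)\oplus X_N\ \mid\ \hat U\otimes_{kN'}\hat U^*\cong kN\otimes_{kC}B_0(C)\ \mid\ kN.
\]
The first module lies in the principal block, so it is a summand of $B_0(N)$. Hence $X_N=0$.

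(ii) Let $Q\in\cQ$ be fully normalized. Since $N\sim N'$, the bimodule $M_N(\Delta Q)$ is invertible. Its summand $S_Q\res_{C\times C'}$ is therefore invertible, and in particular indecomposable. The fusion system $\F_{\Delta P}(G\times G')\cong\F$ is saturated. By the closure properties of $\cQ$, Theorem \ref{thm-ik} applies with $R=\Delta Q$ and gives $M(\Delta Q)\cong S_Q$. This proves (ii), because the condition $X(\Delta Q)=0$ depends only on the $\F$-conjugacy class of $Q$.
\end{proof}

For compatible normal subgroups $H$ and $H'$ we use the notation
\begin{equation}\label{eq-W}
T=H\cap P,\qquad K=(H\times H')\Delta P,\qquad W=S(K,\Delta P).
\end{equation}
The pair $(H,H')$ is matched over $T$, and $K\cap(G\times H')=K\cap(H\times G')=H\times H'$. The restriction $W\res_{H\times H'}$ is a $B_0(H)$-$B_0(H')$-bimodule that is projective on each side. By Lemma \ref{lem-scott} and the remarks preceding it,
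\begin{equation}\label{eq-summands}
M\mid W\ind^{G\times G'},\qquad W\mid M\res_K,\qquad M_H\mid W\res_{H\times H'}.
\end{equation}

\begin{lemma}\label{lem-pindex}
Let $H$ and $H'$ be compatible.
\begin{enumerate}
\item $M_{HP}\cong W\ind^{HP\times H'P}$.
\item $HP\sim H'P$ if and only if $W\res_{H\times H'}$ is invertible, and then $W\res_{H\times H'}\cong M_H$.
\item If $M_{HP}$ induces a stable equivalence of Morita type, then so does $W\res_{H\times H'}$.
\item If $HP\sim H'P$ and $T\leq P_1\leq P$, then $HP_1\sim H'P_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may assume that $G=HP$ and $G'=H'P$. Then $K$ is subnormal of $p$-power index in $G\times G'$, and (i) follows from Green's indecomposability theorem.

By (\ref{eq-summands}) and Lemma \ref{lem-tensor}, we have $W\otimes_{kH'}W^*\cong B_0(H)\oplus Y$ for some $kH$-$kH$-bimodule $Y$. As $G/H$ is a $p$-group, $B_0(G)$ is the only block covering $B_0(H)$, so $B_0(G)\cong kG\otimes_{kH}B_0(H)$. Lemma \ref{lem-graded} now gives
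\[
X\res_{G\times H}\cong kG\otimes_{kH}Y.
\]
Thus $X=0$ if and only if $Y=0$, and $Y$ is projective if $X$ is. The same holds with the two groups interchanged. This proves (ii) and (iii).

For (iv), let $K_1=(H\times H')\Delta P_1$. By Lemma \ref{lem-scott}, $S(K_1,\Delta P_1)\mid W\res_{K_1}$. Since $W\res_{H\times H'}$ is indecomposable, these two modules are isomorphic. Now apply (ii) over $P_1$.
\end{proof}

\begin{proposition}\label{prop-ascent}
Let $H$ and $H'$ be compatible, and suppose that $HP\sim H'P$. Then every indecomposable summand of $X$ has a vertex $\Delta R$ with $T\leq R\leq P$. Consequently, if $M(\Delta T)$ is invertible, then $G\sim G'$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem-pindex}, $W\res_{H\times H'}\cong M_H$ is invertible. By (\ref{eq-summands}) and the Mackey formula, $M\res_{H\times G'}$ is a summand of a direct sum of $G\times1$-conjugates of $M_H\otimes_{kH'}kG'$. Hence $X\res_{H\times H}$ is a summand of a direct sum of $G\times G$-conjugates of
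\[
M_H\otimes_{kH'}kG'\otimes_{kH'}M_H^*
\cong\bigoplus_{H'g'\in H'\backslash G'}M_H\otimes_{kH'}k[H'g']\otimes_{kH'}M_H^*.
\]
Each term on the right is invertible. So every indecomposable summand of $X\res_{H\times H}$ is an invertible $B_0(H)$-$B_0(H)$-bimodule.

Let $X_0$ be an indecomposable summand of $X$, with vertex $\Delta R\leq\Delta P$. Let $U$ be an indecomposable summand of $X_0\res_{H\times H}$. By the Mackey formula, $U\mid k_D\ind^{H\times H}$ for a $G\times G$-conjugate $D$ of $\Delta(R\cap T)$. Thus every module $V\otimes_{kH}U$ is projective relative to the second projection of $D$, which has order $|R\cap T|$. Since $U$ is invertible, $k_H$ is such a module. But $k_H$ has vertex $T$, so $T\leq R$.

It follows that $X(\Delta T)\neq0$ unless $X=0$.
\end{proof}

\begin{lemma}\label{lem-quotient}
Let $Z\leq P$ be normal in $G$ and $G'$, and denote quotients by $Z$ with a bar. Put $\tilde M=k\bar G\otimes_{kG}M$, and let $\tilde B$ be the image of $B_0(G)$ in $k\bar G$. Then $\tilde M=M_{Z\times Z}$, $M_{\bar G}\mid\tilde M$, and
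\[
\tilde M\otimes_{k\bar G'}\tilde M^*\cong\tilde B\oplus X_{Z\times Z}.
\]
In particular, $G\sim G'$ implies $\bar G\sim\bar G'$.
\end{lemma}
\begin{proof}
The module $\tilde M$ is a summand of $k\bar G\otimes_{kP}kG'\cong k\bar G\otimes_{k\bar P}k\bar G'$ and has a trivial quotient. This gives the first two assertions. As $M$ is projective as a left $kG$-module, $\tilde M^*\cong M^*\otimes_{kG}k\bar G$. The displayed isomorphism then follows from Lemma \ref{lem-tensor}. If $X=0$, then $B_0(\bar G)\oplus X_{\bar G}$ is a summand of $k\bar G$ lying in the principal block, so $X_{\bar G}=0$.
\end{proof}

\section{Proof of Theorem \ref{thm-extension}}

We need to lift $\sim$ through a normal $p$-subgroup, and to pass from $G$ to $HP$. Each step uses the other for smaller groups, so we prove them together.

\begin{proposition}\label{prop-main}
Let $(G,G')$ be matched over $P$.
\begin{enumerate}
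\item If $Z\leq P$ is normal in $G$ and $G'$, and $G/Z\sim G'/Z$, then $G\sim G'$.
\item If $H\unlhd G$ and $H'\unlhd G'$ are compatible, and $G\sim G'$, then $HP\sim H'P$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use induction on $|G|+|G'|$. Assuming both statements for smaller pairs, we prove (i) and then (ii).

\medskip
(i) By Lemma \ref{lem-quotient} applied to $(G/Z,G'/Z)$, the hypothesis persists when $Z$ is enlarged. So we may assume that $Z$ is the largest subgroup of $P$ normal in both groups, and that $Z\neq1$. Bars denote quotients by $Z$.

\emph{Step 1: $M(\Delta Q)$ is invertible whenever $Z<Q\leq P$, and $X$ is $\Delta Z$-projective.}
Let $Q>Z$ be fully normalized. Then $\bar Q$ is fully normalized, and Proposition \ref{prop-local} (i) for $(\bar G,\bar G')$ gives $N_G(Q)/Z\sim N_{G'}(Q)/Z$. By the choice of $Z$, at least one of $N_G(Q)$ and $N_{G'}(Q)$ is a proper subgroup. So $N_G(Q)\sim N_{G'}(Q)$ by induction, and the first claim follows from Proposition \ref{prop-local} (ii). By Proposition \ref{prop-ascent} with $H=H'=Z$, every indecomposable summand of $X$ has a vertex $\Delta R$ with $Z\leq R$. The first claim forces $R=Z$.

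\emph{Step 2: the case $C_P(Z)\leq Z$.}
Here $C_G(Z)$ has the central Sylow $p$-subgroup $C_P(Z)$. Hence $C_G(Z)=C_P(Z)\times O$ for a $p'$-group $O\unlhd G$. Define $O'$ in the same way. Then $Z$ contains its centralizers in $G/O$ and in $G'/O'$. Theorem \ref{thm-model} and (\ref{eq-pprime}) give $G\sim G'$.

From now on we assume that $C_P(Z)\nleq Z$. In particular $Z<P$.

\emph{Step 3: the case $C_G(Z)P<G$ or $C_{G'}(Z)P<G'$.}
Let $H=ZC_G(Z)$ and $H'=ZC_{G'}(Z)$. Both meet $P$ in $T=ZC_P(Z)>Z$. Suppose that $Q\leq P$, $h\in H$ and $Q^h\leq P$. Some $g'\in G'$ induces the same map as $h$ on $QZ$. It acts on $Z$ as an inner automorphism, so $g'\in H'$. By symmetry and Lemma \ref{lem-compatible}, $H$ and $H'$ are compatible. Hence so are $\bar H$ and $\bar H'$.

Statement (ii) for the smaller pair $(\bar G,\bar G')$ gives $HP/Z\sim H'P/Z$. Statement (i) for the smaller pair $(HP,H'P)$ then gives $HP\sim H'P$. By Step 1, $M(\Delta T)$ is invertible. So $G\sim G'$ by Proposition \ref{prop-ascent}.

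\emph{Step 4: the case $G=C_G(Z)P$ and $G'=C_{G'}(Z)P$.}
Since $G/C_G(Z)$ is a $p$-group, domination gives a bijection between the blocks of $G$ and those of $\bar G$ \cite[Theorem 9.10]{Na}. The same holds for $G'$. Thus, in Lemma \ref{lem-quotient}, $\tilde B=B_0(\bar G)$ and $\tilde M$ is a $B_0(\bar G)$-$B_0(\bar G')$-bimodule. By Step 1, $X_{Z\times Z}$ is a projective $k[\bar G\times\bar G]$-module.

Write $\tilde M=M_{\bar G}\oplus U$. Since $M_{\bar G}$ is invertible, Lemma \ref{lem-quotient} shows that $U\otimes_{k\bar G'}M_{\bar G}^*\mid X_{Z\times Z}$. Hence
\[
U\cong U\otimes_{k\bar G'}M_{\bar G}^*\otimes_{k\bar G}M_{\bar G}
\]
is a projective $k[\bar G\times\bar G']$-module. If $U=0$, then $X_{Z\times Z}=0$. As $Z\times Z$ is a $p$-group, this gives $X=0$, as required.

Suppose that $U\neq0$. Take $K$ and $W$ as in (\ref{eq-W}) for the compatible subgroups $C_G(Z)$ and $C_{G'}(Z)$. Then $M\cong W\ind^{G\times G'}$ by Lemma \ref{lem-pindex} (i), and $\Delta Z\unlhd K$. Put
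\[
\Gamma=K/\Delta Z,\qquad J=(K\cap(Z\times Z))/\Delta Z.
\]
Then $W$ is an indecomposable $k\Gamma$-module with vertex $\Delta P/\Delta Z\neq1$. The normal $p$-subgroup $J$ meets this vertex trivially, so $W$ is free over $kJ$. The group $\Gamma/J$ is the image of $K$ in $\bar G\times\bar G'$, and
\[
\tilde M\cong W_J\ind_{\Gamma/J}^{\bar G\times\bar G'}.
\]
This image is subnormal of $p$-power index, so the induction preserves indecomposability by Green's theorem. As $\tilde M$ has a nonzero projective summand, $W_J$ has a nonzero projective $k[\Gamma/J]$-summand $U_0$.

Let $F$ be the projective cover of $U_0$ as a $k\Gamma$-module, so that $F_J\cong U_0$. Lift the inclusion $U_0\to W_J$ to a homomorphism $f\colon F\to W$. On a free $kJ$-module, multiplication by $\sum_{x\in J}x$ identifies the coinvariants with the fixed points. So $f$ is injective on $F^J$, which contains the socle of $F$. Therefore $f$ is injective, and it splits because $F$ is an injective module. This is impossible, since $W$ is indecomposable and not projective over $k\Gamma$. The proof of (i) is complete.

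\medskip
(ii) We use the notation (\ref{eq-W}). If $T=1$, the claim follows from (\ref{eq-pprime}). So assume that $T\neq1$.

Suppose first that some $1\neq Z\leq P$ is normal in both groups. Then $G/Z\sim G'/Z$ by Lemma \ref{lem-quotient}, and $HZ/Z$ and $H'Z/Z$ are compatible. By induction $HP/Z\sim H'P/Z$, and (i) gives $HP\sim H'P$. We may therefore assume that there is no such $Z$.

\emph{Step 1: $W\res_{H\times H'}$ induces a stable equivalence of Morita type.}
Let $1\neq Q\leq P$ be fully normalized in $\F_P(HP)$. Then
\[
N_{HP}(Q)=N_H(Q)N_P(Q),\qquad N_{H'P}(Q)=N_{H'}(Q)N_P(Q).
\]
Choose $\varphi\in\Hom_\F(N_P(Q),P)$ such that $R=\varphi(Q)$ is fully normalized in $\F$. By Proposition \ref{prop-local} (i) we have $N_G(R)\sim N_{G'}(R)$, and this pair is smaller than $(G,G')$. The normal subgroups $N_H(R)$ and $N_{H'}(R)$ are compatible: for $Q_1\leq N_P(R)$, apply Lemma \ref{lem-compatible} to maps defined on $Q_1R$. By induction,
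\[
N_H(R)N_P(R)\sim N_{H'}(R)N_P(R).
\]

Let $P_1=\varphi(N_P(Q))\leq N_P(R)$, and let $g\in G$ and $g'\in G'$ induce $\varphi$. Conjugation by $g$ and $g'$ carries $N_{HP}(Q)$ and $N_{H'P}(Q)$ to $N_H(R)P_1$ and $N_{H'}(R)P_1$. In particular $P_1$ is a Sylow $p$-subgroup of $N_H(R)P_1$, so it contains $N_H(R)\cap N_P(R)$. Lemma \ref{lem-pindex} (iv) gives $N_H(R)P_1\sim N_{H'}(R)P_1$, and hence $N_{HP}(Q)\sim N_{H'P}(Q)$.

By Proposition \ref{prop-local} (ii), $M_{HP}(\Delta Q)$ is invertible for all $Q\neq1$. So $M_{HP}$ induces a stable equivalence of Morita type by Lemma \ref{lem-tensor}. Now apply Lemma \ref{lem-pindex} (iii).

\emph{Step 2: $W\res_{H\times H'}\cong M_H$.}
We first show that $M\res_{G\times H'}$ has no nonzero projective summand. An indecomposable one would have the form $kGi\otimes_k jkH'$, with primitive idempotents $i\in B_0(G)$ and $j\in B_0(H')$. Let $V$ be the simple $B_0(G)$-module with $Vi\neq0$. Then $jkH'\mid(V\otimes_{kG}M)\res_{H'}$. This restriction is semisimple by Clifford's theorem, because $V\otimes_{kG}M$ is simple. But $B_0(H')$ has no simple projective module, since $T\neq1$.

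Write $W\res_{H\times H'}=W_0\oplus Y$, where $Y$ is projective and $W_0$ has no nonzero projective summand. By (\ref{eq-summands}) and the Mackey formula, $M\res_{G\times H'}$ is a summand of a direct sum of $1\times G'$-conjugates of $kG\otimes_{kH}(W_0\oplus Y)$. The terms coming from $Y$ are projective. So the preceding paragraph gives
\begin{equation}\label{eq-restriction}
M\res_{G\times H'}\ \Big|\ \bigoplus_{t}(kG\otimes_{kH}W_0)^{(1,t)}
\end{equation}
for suitable elements $t\in G'$. Hence $M\res_{H\times H'}$ is a summand of a direct sum of conjugates of $W_0$, and has no nonzero projective summand. Since $W\mid M\res_K$, we get $Y=0$. By Step 1 and Theorem \ref{thm-linck} (i), $W\res_{H\times H'}$ is indecomposable. It is isomorphic to $M_H$ by (\ref{eq-summands}).

\emph{Step 3: $M_H$ is invertible.}
Let $V_0$ be a simple $B_0(H)$-module. Since $B_0(G)$ covers $B_0(H)$, there is a simple $B_0(G)$-module $V$ such that $V\res_H$ is a direct sum of conjugates $V_0^g$. By (\ref{eq-restriction}), the nonzero semisimple module $(V\otimes_{kG}M)\res_{H'}$ is a summand of a direct sum of $G'$-conjugates of the modules $V_0^g\otimes_{kH}M_H$. These are indecomposable by Theorem \ref{thm-linck} (ii). So $V_0^g\otimes_{kH}M_H$ is simple for some $g\in G$.

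By the Frattini argument we may take $g\in N_G(T)$. Choose $g'\in N_{G'}(T)$ inducing the same automorphism of $T$. Then $(g,g')$ normalizes $\Delta T$, so $M_H^{(g,g')}\cong M_H$. It follows that
\[
(V_0\otimes_{kH}M_H)^{g'}\cong V_0^g\otimes_{kH}M_H.
\]
Thus $V_0\otimes_{kH}M_H$ is simple, and $M_H$ is invertible by Theorem \ref{thm-linck} (iii).

Steps 2 and 3, together with Lemma \ref{lem-pindex} (ii), give $HP\sim H'P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-extension}]
The subgroup $T=H\cap P$ is normal in $P$, so it is fully normalized. By the Frattini argument, $G/H$ is the quotient of $N_G(T)/T$ by the normal $p'$-subgroup $N_H(T)/T$, and similarly for $G'$. By (\ref{eq-pprime}), Lemma \ref{lem-quotient} and Proposition \ref{prop-main} (i),
\begin{equation}\label{eq-frattini}
G/H\sim G'/H'\quad\Longleftrightarrow\quad N_G(T)\sim N_{G'}(T).
\end{equation}

If $G\sim G'$, then $HP\sim H'P$ by Proposition \ref{prop-main} (ii). Also $G/H\sim G'/H'$, by Proposition \ref{prop-local} (i) and (\ref{eq-frattini}).

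Conversely, suppose that $HP\sim H'P$ and $G/H\sim G'/H'$. The set of subgroups $Q$ with $T\leq Q\leq P$ is closed under $\F$-conjugacy. For such $Q$ we have $T=Q\cap H=Q\cap H'$, so $N_G(Q)\leq N_G(T)$ and $N_{G'}(Q)\leq N_{G'}(T)$. If $Q$ is fully normalized, then (\ref{eq-frattini}) and Proposition \ref{prop-local} (i), applied to the normalizers of $T$, give $N_G(Q)\sim N_{G'}(Q)$. By Proposition \ref{prop-local} (ii), $M(\Delta T)$ is invertible. Proposition \ref{prop-ascent} now gives $G\sim G'$.

The last assertion is the case $H=H'=Z$.
\end{proof}

\section{Proofs of Theorem \ref{thm-gluing} and Theorem \ref{thm-normal}}

We first compare the local conditions at a single subgroup.

\begin{lemma}\label{lem-three}
Let $(G,G')$ be matched over $P$, and let $Q\leq P$ be fully normalized. The following are equivalent:
\begin{enumerate}
\item $N_G(Q)\sim N_{G'}(Q)$.
\item $N_G(Q)/Q\sim N_{G'}(Q)/Q$.
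\item $N_P(Q)C_G(Q)\sim N_P(Q)C_{G'}(Q)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We apply Theorem \ref{thm-extension} twice to the pair of normalizers. The normal subgroup $Q$ gives (i)$\Leftrightarrow$(ii).

For $R\leq N_P(Q)$, the maps $R\to N_P(Q)$ induced by $C_G(Q)$ are the restrictions of the $\F$-morphisms $RQ\to N_P(Q)$ that fix $Q$ pointwise. The same holds for $G'$, so $C_G(Q)$ and $C_{G'}(Q)$ are compatible. The two quotient groups are both $\Aut_\F(Q)$, with the same map from $N_P(Q)$, so they are related by $\sim$. This gives (i)$\Leftrightarrow$(iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-gluing}]
For $R\leq P$, the group $\Delta R$ is $G\times G$-conjugate to a subgroup of $Z\times Z$ exactly when $R\notin\cQ$. Since $X$ is a $\Delta P$-projective $p$-permutation module, it is $Z\times Z$-projective if and only if $X(\Delta Q)=0$ for all $Q\in\cQ$. The same holds for $X'$. So (i)$\Leftrightarrow$(ii) by Lemma \ref{lem-tensor}.

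By Proposition \ref{prop-local}, (ii) holds if and only if $N_G(Q)\sim N_{G'}(Q)$ for all fully normalized $Q\in\cQ$. By Lemma \ref{lem-three}, this is equivalent to (iii) and to (iv).

For the last assertion, suppose that $N_G(Q)\sim N_{G'}(Q)$ for the subgroups $Q$ specified there. We prove it for every fully normalized $Q\in\cQ$ by induction on $|Q|$. We may assume that $Q$ has a proper $N_P(Q)$-invariant subgroup $Q_0\in\cQ$. Choose $\varphi\in\Hom_\F(N_P(Q_0),P)$ with $\varphi(Q_0)$ fully normalized. Since $N_P(Q)\leq N_P(Q_0)$, the subgroup $\varphi(Q)$ is fully normalized and $N_P(\varphi(Q))=\varphi(N_P(Q))$. Conjugating by elements of $G$ and $G'$ that induce $\varphi$, we may assume that $Q_0$ is fully normalized.

Put $N=N_G(Q_0)$ and $N'=N_{G'}(Q_0)$. By induction $N\sim N'$. The subgroup $Q$ is fully normalized for this pair too, with the same Sylow subgroup $N_P(Q)$ of its normalizers. Moreover $C_N(Q)=C_G(Q)$ and $C_{N'}(Q)=C_{G'}(Q)$. Proposition \ref{prop-local} (i) and Lemma \ref{lem-three} for $(N,N')$ give $N_P(Q)C_G(Q)\sim N_P(Q)C_{G'}(Q)$. Lemma \ref{lem-three} for $(G,G')$ then gives $N_G(Q)\sim N_{G'}(Q)$.
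\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-normal}]
Theorem \ref{thm-gluing} gives (i)$\Rightarrow$(ii). By Proposition \ref{prop-ascent} with $H=H'=Z$, every indecomposable summand of $X$ has a vertex $\Delta R$ with $Z\leq R$. If (ii) holds, then $R=Z$. The same applies to $X'$, so (ii)$\Rightarrow$(i).

By Proposition \ref{prop-local} and Lemma \ref{lem-three}, (ii) holds if and only if $N_G(Q)/Q\sim N_{G'}(Q)/Q$ for all fully normalized $Q>Z$. As $N_G(Q)/Q=N_{\bar G}(\bar Q)/\bar Q$, this is condition (iii) of Theorem \ref{thm-gluing} for $(\bar G,\bar G')$ and the trivial subgroup. Hence (ii)$\Leftrightarrow$(iii).

Every nontrivial subgroup $\bar Q\leq\bar P$ contains an $N_{\bar P}(\bar Q)$-invariant subgroup of order $p$. If $|\bar Q|=p$, then $N_{\bar P}(\bar Q)$ centralizes $\bar Q$. So (iii)$\Leftrightarrow$(iv) follows from condition (iv) and the last assertion of Theorem \ref{thm-gluing}.

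Finally, assume these conditions. An invertible $M$ preserves simplicity. Conversely, suppose that $V\otimes_{kG}M$ is simple for every simple $B_0(\bar G)$-module $V$. By Lemma \ref{lem-quotient}, this module has $V\otimes_{k\bar G}M_{\bar G}$ as a summand. That summand is nonzero by Lemma \ref{lem-tensor}, so it is simple. Hence $\bar G\sim\bar G'$, by Theorem \ref{thm-linck} (iii) if $\bar P\neq1$, and trivially otherwise. Theorem \ref{thm-extension} gives $G\sim G'$.
\end{proof}

\begin{remark}
If $Z=1$ or $P$ is abelian, then condition $(\mathrm{iv})$ of Theorem \ref{thm-gluing} reduces to a condition on centralizers alone. In general, $C_G(Q)\sim C_{G'}(Q)$ for a given $Q$ does not make $M(\Delta Q)$ invertible, as Section 7 shows. We do not know whether condition $(\mathrm{i})$ of that theorem follows when $C_G(Q)\sim C_{G'}(Q)$ is assumed for all fully normalized $Q\in\cQ$ at once.
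\end{remark}

\section{Proof of Theorem \ref{thm-puig}}

Let $\cC$ be a class of groups, each given with $P$ as a Sylow $p$-subgroup. We call $\cC$ \emph{bounded} if it is a union of finitely many subclasses such that $G\sim G'$ for any two members of the same subclass.

For $G\in\cC$, let $i\in B_0(G)^P$ be a source idempotent and let $A_G=ikGi$. The algebra $B_0(C_G(P))$ is local, so $A_G$ does not depend on $i$, up to isomorphism of interior $P$-algebras.

\begin{lemma}\label{lem-bounded}
The class $\cC$ is bounded if and only if the interior $P$-algebras $A_G$, for $G\in\cC$, fall into finitely many isomorphism classes.
\end{lemma}
\begin{proof}
By the theorem of Puig and Scott \cite[Theorem 4.1]{Li01}, $A_G\cong A_{G'}$ as interior $P$-algebras if and only if $kGi\otimes_{kP}i'kG'$ has an invertible summand. Given such an isomorphism, $U=kGi\otimes_{A_G}i'kG'$ is an invertible summand.

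If $G\sim G'$, then $M$ is an invertible summand of $kGi\otimes_{kP}i'kG'$ for suitable source idempotents, since it has vertex $\Delta P$. This proves one implication.

For the other, there are only finitely many fusion systems on $P$, and each source algebra has only finitely many simple modules. So we can divide $\cC$ into finitely many subclasses with the following property. Any two members $G,G'$ of a subclass are matched, and some isomorphism $A_G\cong A_{G'}$ of interior $P$-algebras carries the module $k_Gi$ to $k_{G'}i'$. Then $k_G\otimes_{kG}U\cong k_{G'}$. Thus $U$ is an indecomposable summand of $kG\otimes_{kP}kG'$ with a trivial quotient, and $U\cong M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-puig}]
We show by induction on $|P|\leq p^n$ that the class of all groups with Sylow $p$-subgroup $P$ is bounded. This is clear for $P=1$, so let $P\neq1$.

\emph{Step 1.} Let $\mathcal D$ be the class of groups $G=HP$ in which $H$ is a nonabelian minimal normal subgroup of order divisible by $p$ and $C_G(H)=1$. We show that $\mathcal D$ is bounded. The use of wreath products follows \cite{Ma}.

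Write $H=L_1\times\dots\times L_r$, where the $L_j$ are simple and are permuted transitively by $P$. Let $T=H\cap P$ and $P_0=N_P(L_1)$. Let $\theta\colon N_G(L_1)=HP_0\to\Aut(L_1)$ be given by conjugation, and put
\[
L=\theta(H),\qquad R=\theta(P_0),\qquad E=LR.
\]
Then $E$ is almost simple with socle $L$ and Sylow $p$-subgroup $R$. Moreover $E/L$ is a $p$-group and $L\cap R=\theta(T)$.

There are finitely many possibilities for $\F_P(G)$, $T$, $P_0$ and $P_0\cap\ker\theta$. Fix these data, and hence $R$. By the hypothesis and Lemma \ref{lem-bounded}, it suffices to show that $E\sim E'$ implies $G\sim G'$, for two members $G$ and $G'$ of $\mathcal D$ with these data.

Choose a right transversal $x_1,\dots,x_r$ of $P_0$ in $P$. It is also a transversal of $HP_0$ in $G$. Let $\pi\colon G\to\Sigma$ be the action on the cosets, where $\Sigma=\pi(P)$. The homomorphism
\[
G\longrightarrow E\wr\Sigma,\qquad
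g\longmapsto\bigl(\theta(x_jgx_{j\pi(g)}^{-1})\bigr)_j\,\pi(g)
\]
has kernel $C_G(H)=1$. It maps $H$ onto $L^r$, $T$ onto $(L\cap R)^r$, and $P$ into $R\wr\Sigma$. Its restriction to $P$ depends only on the fixed data. So we may assume that $G=L^rP$ and $G'=L'^rP$ for one subgroup $P\leq R\wr\Sigma$.

Let $K_E=(L\times L')\Delta R$ and $W_E=S(K_E,\Delta R)$. By Lemma \ref{lem-pindex} (ii), $W_E\res_{L\times L'}$ is invertible. With $\Sigma$ permuting the factors, $W_E^{\otimes r}$ is a module for
\[
K_E\wr\Sigma=(H\times H')\Delta(R\wr\Sigma).
\]
It is a summand of the permutation module on the cosets of $\Delta(R\wr\Sigma)$, and it has a trivial quotient. Its restriction to $H\times H'$ is invertible, so it is indecomposable. It is therefore the Scott module with vertex $\Delta(R\wr\Sigma)$. By Lemma \ref{lem-scott}, its restriction to $(H\times H')\Delta P$ is the module $W$ of (\ref{eq-W}). Lemma \ref{lem-pindex} (ii) gives $G\sim G'$.

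\emph{Step 2.} Put $\cC_0=\mathcal D\cup\{P\}$. Let $\cC_{m+1}$ consist of the groups $G$ with Sylow $p$-subgroup $P$ that have a normal subgroup $H$ with $H\cap P\neq1$ and $HP\in\cC_m$.

If $\cC_m$ is bounded, then so is $\cC_{m+1}$. Indeed, we may fix $\F_P(G)$ and $T=H\cap P$. The groups $HP$ form a bounded class, and so do the groups $G/H$, because $|P/T|<|P|$. Theorem \ref{thm-extension} gives the claim. By Step 1, every $\cC_m$ is bounded.

By (\ref{eq-pprime}), it remains to show that each $G$ with $O_{p'}(G)=1$ lies in $\cC_1\cup\cC_3$. If $O_p(G)\neq1$, then $G\in\cC_1$. Otherwise a minimal normal subgroup $H$ is a product of nonabelian simple groups of order divisible by $p$. Let $H_1$ be the product of one $P$-orbit of these factors. The centralizer of $H_1$ in $H_1P$ meets $H_1$ trivially, so it is a normal $p$-subgroup. Hence either $H_1P\in\mathcal D$ or $O_p(H_1P)\neq1$. In both cases $H_1P\in\cC_1$. Therefore $HP\in\cC_2$ and $G\in\cC_3$.
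\end{proof}

\section{Example}

Let $p=2$ and $q\in\{3,5\}$. Let $H_q=PSL_2(q^2)$, let $\sigma$ be its field automorphism of order $2$, and put $G_q=H_q\rtimes\langle\sigma\rangle$. Then $C_{H_q}(\sigma)=PGL_2(q)$, which is $S_4$ for $q=3$ and $S_5$ for $q=5$. A Sylow $2$-subgroup $T\cong D_8$ of $PGL_2(q)$ is also one of $H_q$. So $P=T\times\langle\sigma\rangle$ is a Sylow $2$-subgroup of $G_q$.

Let $z$ be the central involution of $T$. Let $V_1=T\cap PSL_2(q)$, and let $V_2$ be the other four-subgroup of $T$. We identify the two groups $P$ so that $V_1$, $V_2$ and $\sigma$ correspond.

\begin{lemma}\label{lem-example}
The pair $(G_3,G_5)$ is matched over $P$. We have $H_3\sim H_5$, but $G_3\not\sim G_5$.
\end{lemma}
\begin{proof}
By Alperin's fusion theorem, $\F_P(G_q)$ is generated by automorphisms of subgroups that contain their centralizers in $P$. These subgroups are $P$, a group $C_4\times C_2$, and $E_j=V_j\times\langle\sigma\rangle$ for $j=1,2$. The first two are normal in $P$ and their automorphism groups are $2$-groups. So their automorphisms in $\F_P(G_q)$ are induced by $P$.

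The group $N_j=N_{H_q}(V_j)$ is isomorphic to $S_4$ and contains $T$. As $\sigma$ centralizes $V_j=C_{N_j}(V_j)$, we have $[N_j,\sigma]\leq V_j$. Since $V_j=E_j\cap H_q$, it follows that $N_{G_q}(E_j)=N_j\langle\sigma\rangle$ and $\Aut_{G_q}(E_j)\cong S_3$. The subgroup of order $3$ fixes a unique involution $\sigma_j\in E_j$, which lies outside $V_j$. Thus $\Aut_{G_q}(E_j)$ acts as $\Aut(V_j)$ on $V_j$ and fixes $\sigma_j$.

Since $T$ centralizes $\sigma_j$, we have $\sigma_j\in\{\sigma,\sigma z\}$. Moreover $\sigma_j=\sigma$ if and only if $N_j\leq PGL_2(q)$. This inclusion holds for $j=1$. It fails for $j=2$, because $V_2\leq[N_2,N_2]$ and $V_2\nleq PSL_2(q)$. Hence the fusion system does not depend on $q$.

As $(9-1)_2=(25-1)_2=8$, the Scott module induces a Morita equivalence between $B_0(H_3)$ and $B_0(H_5)$ by \cite[Theorem 1.1 and Section 5]{KL1}. The identification of the Sylow subgroups does not matter here, since every automorphism of $T$ is induced by an element of $PGL_2(q^2)$.

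If $G_3\sim G_5$, then Lemma \ref{lem-tensor} with $Q=\langle\sigma\rangle$ shows that $B_0(S_4\times C_2)$ and $B_0(S_5\times C_2)$ are Morita equivalent. This is false, since their Cartan matrices are
\[
2\begin{pmatrix}4&2\\2&3\end{pmatrix}
\quad\text{and}\quad
2\begin{pmatrix}8&4\\4&3\end{pmatrix}.\qedhere
\]
\end{proof}

As $G_q/H_q\cong C_2$ for both values of $q$, the condition $HP\sim H'P$ in Theorem \ref{thm-extension} cannot be weakened to $H\sim H'$.

Now let $D\cong D_8$, let $Q$ be its cyclic subgroup of order $4$, and let $Z$ be its center. Put $\hat G_q=H_q\rtimes D$, where $D$ acts through $D/Q\cong\langle\sigma\rangle$. Then $\hat P=T\times D\cong D_8\times D_8$ is a Sylow $2$-subgroup of $\hat G_q$. The subgroup $Z$ is central, $Q$ is normal, and
\[
\hat G_q/Q\cong G_q,\qquad C_{\hat G_q}(Q)=H_q\times Q.
\]

\begin{proposition}\label{prop-example}
The pair $(\hat G_3,\hat G_5)$ is matched over $\hat P$, and $C_{\hat G_3}(Q)\sim C_{\hat G_5}(Q)$. Nevertheless, for $\hat M=S(\hat G_3\times\hat G_5,\Delta\hat P)$, the module $\hat M(\Delta Q)$ is decomposable over
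\[
(\Delta Q)C_{\hat G_3\times\hat G_5}(\Delta Q)=C_{\hat G_3}(Q)\times C_{\hat G_5}(Q).
\]
Thus $\hat M$ is not Brauer indecomposable, nor relatively $\Delta Z$-Brauer indecomposable in the sense of \cite{KS}.
\end{proposition}
\begin{proof}
Embed $\hat G_q$ in $G_q\times D$ by means of the quotient maps modulo $Q$ and modulo $H_q$. Conjugation by $H_q$ affects only the first coordinate, and $\hat P$ is the preimage of $P$. By Lemmas \ref{lem-example} and \ref{lem-compatible}, the set $\Hom_{H_q}(R,\hat P)$ is therefore independent of $q$ for every $R\leq\hat P$. Since $\hat G_q=H_q\hat P$, the pair is matched.

By Lemma \ref{lem-example} and Theorem \ref{thm-extension}, $H_3\times Q\sim H_5\times Q$. By Lemma \ref{lem-scott}, the invertible Scott module of this pair is a summand of the restriction of $\hat M(\Delta Q)$ to $C_{\hat G_3}(Q)\times C_{\hat G_5}(Q)$. If that restriction were indecomposable, it would be invertible. Proposition \ref{prop-local} (i) would then give $\hat G_3\sim\hat G_5$, and Lemma \ref{lem-quotient} would give $G_3\sim G_5$. This contradicts Lemma \ref{lem-example}.
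\end{proof}

\end{document}
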